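\documentclass[journal,onecolumn,12pt,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fT}{\mathfrak{T}}

\begin{document}
\title{The Communication Region of Heterogeneous Gradient Coding and the Price of Adaptivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In gradient coding, a master node recovers a sum of partial gradients from the messages of worker nodes, of which $s$ may straggle and $a$ may be adversarial. For an arbitrary data placement, Jahani-Nezhad and Maddah-Ali found the least communication cost when the encoders are linear and all messages have the same length. We determine the entire region of message lengths, without assuming linearity. A vector of lengths is achievable if and only if, for every data partition, the lengths of its holders, with the $s+2a$ largest removed, add up to at least the dimension of the gradient. The result extends to failure patterns that form a representable matroid, such as a separate failure budget for each site. We then ask whether a single code can be optimal for every number of failures at once. In general it cannot: for these failure models, the worst-case loss in communication time is exactly the factor $e$. With one system-wide budget there is no loss under a concavity condition that covers equal link speeds, the worst-case factor is $4/3$ for two failure levels, and it lies between $3/2$ and $e$ for arbitrarily many levels.
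\end{abstract}

\section{Introduction}
A large model is commonly trained by spreading the data over worker nodes. In each iteration the workers compute partial gradients, and a master node needs their sum. Slow workers, faulty workers, and the length of the gradient vectors all limit such a system. Gradient coding \cite{tandon} replicates the data partitions and codes the messages so that the master need not wait for stragglers. Coding also protects against adversarial workers \cite{draco}, and coding across the coordinates of the gradient shortens the messages \cite{ye}. Workers with different computing power are considered in \cite{wang}.

Jahani-Nezhad and Maddah-Ali \cite{jm} treat an arbitrary data placement with $s$ stragglers and $a$ adversaries. They show that, for linear encoders and a common message length, the optimal length is $d/(r-s-2a)$, where $d$ is the dimension of the gradient and $r$ is the least replication of a partition. Wei, Xu, and Ge \cite{wei1,wei2} determine the capacity for computing a sum over an acyclic network of unit-capacity links with a bounded number of link errors. Their converse covers nonlinear codes over finite fields. The result of \cite{jm} has also been extended to hierarchical systems \cite{gholami}, to secure aggregation \cite{you}, and to several linear demands \cite{zhang}. For the cyclic placement and equally fast links, Cao, Yan, Tang, and Han \cite{cao} construct one code that is optimal for all numbers of stragglers simultaneously.

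In a heterogeneous system the links differ as well, and a common message length is wasteful: one poorly replicated partition forces every worker to send a long message. Unequal lengths appear in approximate gradient coding \cite{song} and in the straggler-free multi-task setting reviewed in \cite{zhang}. To our knowledge, the achievable lengths for exact recovery under failures have not been characterized. They do not follow from the unit-capacity results, since a failing worker now destroys a number of symbols that depends on the worker. In related network problems, unequal capacities make the cut-set bound unachievable \cite{cui}.

In this paper we show that, for gradient coding, the cut-set bound is achievable for every placement and every vector of lengths. We then study two natural strengthenings of this statement, namely that it holds for all failure patterns, and that one code attains it for all numbers of failures. Both are false. For the first we give a large class of patterns for which it is true. For the second we find the exact worst-case loss over that class.

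\subsection{Summary of the Contributions}
\begin{itemize}
\item We characterize all achievable vectors of message lengths, exactly and for every $d$. Linear codes attain the whole region (Section~\ref{sec:exact}).
\item We extend the characterization to failure patterns described by a representable matroid, and show that for general patterns the cut-set bound can be too small by a factor $\Omega(N/\log N)$, where $N$ is the number of workers (Section~\ref{sec:general}).
\item We construct an adaptive code that is within a factor $e$ of the optimum at every failure level, and prove that no code, linear or not, guarantees a smaller factor (Section~\ref{sec:adaptive}).
\item For a single system-wide failure budget, we give a condition under which adaptivity costs nothing, and prove lower bounds of $4/3$ for two levels and $3/2$ for many levels. The first is tight. We do not know whether the second is (Section~\ref{sec:adaptive}).
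\end{itemize}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, $[n_1:n_2]=\{n_1,\dots,n_2\}$, and $x^+=\max\{x,0\}$. The complement of a set $\cX$ of workers is $\cX^c$. Given numbers $C_n$ indexed by the workers, $C(\cX)=\sum_{n\in\cX}C_n$. When $\cX$ is understood, $C_{(1)}\ge C_{(2)}\ge\cdots$ lists the numbers $C_n$, $n\in\cX$, followed by zeros. The field $\F$ is finite or equal to $\mathbb{R}$. Entropies are used only for finite $\F$ and are taken to base $|\F|$.

\section{Problem Formulation}
The system has a master node and $N$ worker nodes, indexed by $[N]$. The data set is split into $K$ partitions. Partition $k$ is stored by a given set $\cA_k\subseteq[N]$ of workers, each of which computes its partial gradient $\g_k\in\F^d$. Let $r=\min_k|\cA_k|$. The master wants $\g=\sum_{k=1}^K\g_k$.

Worker $n$ sends
\begin{align}
\tilde{\g}_n=\mathcal{E}_n\big(\{\g_k\}_{k:\,n\in\cA_k}\big)\in\F^{C_n},
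\end{align}
where the nonnegative integer $C_n$ is its communication cost. Over a finite field, $\mathcal{E}_n$ is an arbitrary function. Over $\mathbb{R}$ it is an arbitrary continuous function. Some such restriction is needed there, because a discontinuous map can pack any vector into one real number.

Up to $s$ workers are stragglers and send nothing. Up to $a$ others are adversarial and send arbitrary vectors. The master sees which messages are missing, but does not know which are false. The vector $(C_1,\dots,C_N)$ is \emph{achievable} if there are encoders with these costs and a decoder that returns $\g$ for all partial gradients and all such failures. Throughout, we put
\begin{align}
t=s+2a.
\end{align}
Section~\ref{sec:general} changes the failure model, and Section~\ref{sec:adaptive} lets the workers transmit over time.

\section{Exact Gradient Coding with Unequal Costs}\label{sec:exact}
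\subsection{Main Result}
\begin{theorem}\label{th1}
Let $|\F|\ge\max\{N,K\}$. For any placement $\{\cA_k\}_{k=1}^K$, the vector $(C_1,\dots,C_N)$ is achievable with $s$ stragglers and $a$ adversaries if and only if
\begin{align}\label{region}
C(\cA_k\setminus\cT)\ge d\qquad\text{for all }k\in[K]\text{ and all }\cT\subseteq[N]\text{ with }|\cT|\le s+2a.
\end{align}
Every such vector is achieved by linear encoders. Condition \eqref{region} is necessary regardless of the size of $\F$.
\end{theorem}

\begin{remark}
For $C_1=\dots=C_N$ and $r>s+2a$, the least cost is $\lceil d/(r-s-2a)\rceil$. Thus the main theorem of \cite{jm} describes the diagonal of the region. The converse in Subsection~\ref{sub:converse} is a standard Singleton-type argument, as in \cite{jm,wei1}. The new part of Theorem~\ref{th1} is achievability.
\end{remark}

\begin{remark}\label{rem:split}
One may split worker $n$ into $C_n$ virtual workers of unit cost and apply \cite{jm} or \cite{wei1}. This gives only the sufficient condition
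$\min_kC(\cA_k)-\max_{|\cT|\le t}C(\cT)\ge d$.
It charges every partition for the longest messages in the whole system, whereas \eqref{region} charges a partition only for its own holders.
\end{remark}

\begin{remark}
The least value of the left side of \eqref{region} for a given $k$ is
\[
\sum_{y>t}C_{(y)}=\max_{\theta\ge0}\Big(\sum_{n\in\cA_k}\min\{C_n,\theta\}-t\theta\Big),
\]
with the maximum attained at $\theta=C_{(t+1)}$. Hence any nonnegative weighted sum of the costs can be minimized by a linear program of size $\mathcal{O}(NK)$, up to rounding each cost to the next integer.
\end{remark}

\begin{remark}
Over a smaller field, use an extension of degree $\mu$ with at least $\max\{N,K\}$ elements. Condition \eqref{region} survives replacing $C_n$ by $\lceil C_n/\mu\rceil$ and $d$ by $\lceil d/\mu\rceil$. Each worker then sends fewer than $\mu$ extra symbols, however large $d$ is.
\end{remark}

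\subsection{Motivating Example}
Let $\F=\mathbb{R}$, $N=5$, $s=1$, $a=0$, $d=2$, and
\[
\cA_1=\{1,2\},\qquad\cA_2=\{3,4,5\},\qquad\cA_3=\{2,3,4\}.
\]
Since $r=2$, a common cost must be at least $2$, for a total of $10$ symbols. The vector $(2,2,1,1,1)$ satisfies \eqref{region}, although it violates the condition of Remark~\ref{rem:split}. Write $\g_k=(p_k,q_k)$. Every worker $n$ sends $x_n$, and workers $1$ and $2$ also send $y_1$ and $y_2$, where
\begin{align*}
x_1&=-p_1, & x_2&=p_1+\tfrac12(q_3-7p_3),\\
x_3&=\tfrac12(q_2-9p_2)+6p_3-q_3, & x_4&=8p_2-q_2+\tfrac12(q_3-5p_3),\\
x_5&=\tfrac12(q_2-7p_2), & y_1&=-y_2=q_1-3p_1.
\end{align*}
The two layers satisfy $\sum_nx_n=0$ and $y_1+y_2=0$, so the master can restore the message of any one straggler. It then computes
\[
\g=\Big(\sum_{n=1}^5nx_n,\ \ y_1+\sum_{n=1}^5n^2x_n\Big).
\]
Partition $1$ carries one dimension in each layer, while partitions $2$ and $3$ carry both dimensions in the first layer. The total of $7$ symbols is optimal, because \eqref{region} forces $C_1,C_2\ge2$ and $C_3+C_4+C_5\ge3$.

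\subsection{General Scheme}\label{sub:scheme}
We protect each layer with its own Reed--Solomon code and read the gradient through one linear map that acts on all layers. The resulting pattern of local and global linear forms is familiar from partial-MDS codes \cite{pmds}.

\begin{definition}[Layered Code]\label{def:layer}
Fix distinct $\alpha_1,\dots,\alpha_N\in\F$ and nonnegative integers $\nu_1,\nu_2,\dots$. The $j$th \emph{layer} is $\cL_j=\{n:C_n\ge j\}$. The layered code $\V$ is the space of arrays $\mathbf{x}=(x_{n,j})_{n\in[N],\,j\in[C_n]}$ such that
\begin{align}\label{checks}
\sum_{n\in\cL_j}x_{n,j}\,(1,\alpha_n,\dots,\alpha_n^{\nu_j-1})=\mathbf{0}\qquad\text{for every }j.
\end{align}
For $\cX\subseteq[N]$, let $\V(\cX)$ be the subspace of arrays with $x_{n,j}=0$ whenever $n\notin\cX$.
\end{definition}

Vandermonde matrices have full rank, and $|\cX\cap\cL_j|\ge y$ holds exactly when $j\le C_{(y)}$. Therefore
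\begin{align}\label{dim}
\dim\V(\cX)=\sum_{j\ge1}\big(|\cX\cap\cL_j|-\nu_j\big)^+=\sum_{y\ge1}\big|\{j\in[C_{(y)}]:\nu_j<y\}\big|.
\end{align}
The next lemma uses a selection argument known from multicast network coding \cite{jaggi}.

\begin{lemma}\label{lem:proj}
Let $\V_1,\dots,\V_K$ be subspaces of dimension at least $d$ in a finite-dimensional space $\V$, and let $|\F|\ge K$. There is a linear map $\mathbf{G}:\V\to\F^d$ with $\mathbf{G}\V_k=\F^d$ for all $k$.
\end{lemma}
\begin{proof}
Suppose that we have chosen $i<d$ linear forms whose restrictions to each $\V_k$ are independent. For each $k$, pick a nonzero $\mathbf{u}_k\in\V_k$ on which they all vanish. The forms that vanish at $\mathbf{u}_k$ make up a hyperplane of the dual space. These $K$ hyperplanes do not cover it. This is clear over $\mathbb{R}$, and over a finite field their union has at most $1+K(|\F|^{\dim\V-1}-1)<|\F|^{\dim\V}$ elements. A form outside the union is independent of the earlier ones on every $\V_k$. After $d$ steps we have the rows of $\mathbf{G}$.
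\end{proof}

Assume \eqref{region} and take $\nu_j=t$ for all $j$. By \eqref{dim}, $\dim\V(\cA_k)=\sum_{y>t}C_{(y)}\ge d$. Lemma~\ref{lem:proj} gives a map $\mathbf{G}$ and linear maps $\mathbf{E}_k:\F^d\to\V(\cA_k)$ such that $\mathbf{G}\mathbf{E}_k$ is the identity. The scheme is as follows.
\begin{enumerate}
\item Encoding Phase at the Worker Nodes: Let
\begin{align}\label{enc}
\mathbf{x}=\sum_{k=1}^K\mathbf{E}_k\g_k\in\V.
\end{align}
Worker $n$ sends $\tilde{\g}_n=(x_{n,1},\dots,x_{n,C_n})$. As $\mathbf{E}_k\g_k$ vanishes outside $\cA_k$, this message involves only gradients that worker $n$ has computed.
\item Decoding Phase at the Master Node: By \eqref{checks}, each layer of $\mathbf{x}$ belongs to a generalized Reed--Solomon code of minimum distance $t+1$, or is zero if $|\cL_j|\le t$. Each layer suffers at most $s$ erasures and $a$ errors. Since $s+2a=t$, the master recovers every layer.
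\item Final Result: The master outputs $\mathbf{G}\mathbf{x}=\sum_k\mathbf{G}\mathbf{E}_k\g_k=\g$.
\end{enumerate}
This proves that \eqref{region} is sufficient.

\subsection{Converse Proof of Theorem~\ref{th1}}\label{sub:converse}
\begin{lemma}\label{lem:sep}
A family of encoders admits a correct decoder if and only if, for every $\cT$ with $|\cT|\le t$, the sum $\g$ is a function of $\{\tilde{\g}_n\}_{n\notin\cT}$.
\end{lemma}
\begin{proof}
Suppose that two inputs give the same messages outside $\cT$. Split $\cT$ into disjoint sets $\cS,\cB,\cB'$ of sizes at most $s,a,a$, and let $\cS$ straggle. Under the first input, let $\cB$ send its messages for the second input. Under the second input, let $\cB'$ send its messages for the first. The master receives the same data in both cases, so a correct decoder exists only if the two sums agree.

Conversely, two inputs that explain the same received data give the same messages outside the union of the straggler set and the two adversary sets. Under the stated condition their sums agree, so the master may output the sum of any input that explains its data.
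\end{proof}

Fix $k$ and $\cT$, and set all gradients other than $\g_k$ to zero. Then $\g=\g_k$, and the messages outside $\cA_k$ are constant. By Lemma~\ref{lem:sep}, the map
\[
\F^d\to\F^{C(\cA_k\setminus\cT)},\qquad\g_k\mapsto\{\tilde{\g}_n\}_{n\in\cA_k\setminus\cT},
\]
is injective. Over a finite field, counting gives \eqref{region}. Over $\mathbb{R}$, the Borsuk--Ulam theorem \cite{matousek} says that a continuous map from the unit sphere of $\mathbb{R}^d$ to $\mathbb{R}^{d-1}$ takes the same value at two antipodal points. This again gives \eqref{region}. \hfill$\square$

\section{General Failure Patterns}\label{sec:general}
Now let the straggler set range over a family $\mathfrak{S}$ and the adversary set over a family $\mathfrak{B}$, both nonempty and closed under taking subsets. Define the \emph{failure family}
\[
\fT=\{\cS\cup\cB\cup\cB':\cS\in\mathfrak{S},\ \cB,\cB'\in\mathfrak{B}\}.
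\]
The proofs in Subsection~\ref{sub:converse} apply with $\cT\in\fT$ in place of $|\cT|\le t$. Thus Lemma~\ref{lem:sep} remains valid, and every achievable vector satisfies the cut-set bound
\begin{align}\label{cutset}
C(\cA_k\setminus\cT)\ge d\qquad\text{for all }k\in[K],\ \cT\in\fT.
\end{align}

We call $\fT$ \emph{representable} if there are vectors $\mathbf{h}_1,\dots,\mathbf{h}_N$ over $\F$ such that $\cT\in\fT$ exactly when $(\mathbf{h}_n)_{n\in\cT}$ is linearly independent. For example, suppose that the workers are divided into sites, and that site $z$ has at most $s_z$ stragglers and $a_z$ adversaries. Then $\fT$ consists of the sets with at most $s_z+2a_z$ workers in each site $z$. For $|\F|\ge N$ it is represented by the columns of a block-diagonal matrix with Vandermonde blocks.

\begin{theorem}\label{th2}
\leavevmode
\begin{enumerate}
\item If $\fT$ is representable and $|\F|\ge K$, then for every placement the achievable vectors are exactly those satisfying \eqref{cutset}, and linear encoders suffice.
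\item There are placements and straggler families on $N$ workers for which $C_1=\dots=C_N=d$ satisfies \eqref{cutset}, while every scheme over a finite field has $\max_nC_n=\Omega(dN/\log N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
1) Replace the checks \eqref{checks} by $\sum_{n\in\cL_j}x_{n,j}\mathbf{h}_n=\mathbf{0}$. Fix $k$ and apply the greedy algorithm for matroids \cite{edmonds}: choose a maximal independent subset of $\cA_k\cap\cL_j$ for the largest $j$, and extend it successively to a maximal independent subset of $\cA_k\cap\cL_{j-1},\dots,\cA_k\cap\cL_1$. The resulting set $\cT\in\fT$ meets each $\cA_k\cap\cL_j$ in a maximal independent subset. By rank--nullity and \eqref{cutset},
\[
\dim\V(\cA_k)=\sum_j\big|(\cA_k\setminus\cT)\cap\cL_j\big|=C(\cA_k\setminus\cT)\ge d.
\]
We can therefore encode by \eqref{enc}. For every $\cT'\in\fT$, independence gives $\V(\cT')=\{\mathbf{0}\}$. So the messages outside $\cT'$ determine $\mathbf{x}$, and hence $\g$. Lemma~\ref{lem:sep} finishes the proof.

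2) Let the $\g_k$ be independent and uniform. The messages outside $\cA_k$ are functions of $\{\g_{k'}\}_{k'\ne k}$, and $\g$ is uniform given these gradients. Hence, for any encoders,
\begin{align}\label{privacy}
H\big(\g\mid\{\tilde{\g}_n\}_{n\notin\cA_k}\big)=H(\g)=d.
\end{align}
Csirmaz \cite{csirmaz} constructs access structures on $N$ participants for which every perfect secret sharing scheme has a share whose entropy is $\Omega(N/\log N)$ times that of the secret. Take such a structure. Let $\mathfrak{B}=\{\emptyset\}$, let $\mathfrak{S}$ consist of the complements of the qualified sets, and let the $\cA_k$ be the complements of the unqualified sets. No qualified set lies inside an unqualified one, so every $\cA_k\setminus\cT$ is nonempty and $C_n=d$ satisfies \eqref{cutset}. In any gradient code, qualified sets determine $\g$, and by \eqref{privacy} unqualified sets learn nothing about it. The messages thus form a perfect secret sharing of $\g$, and the bound follows from $H(\tilde{\g}_n)\le C_n$.
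\end{proof}

\section{Adaptive Gradient Coding}\label{sec:adaptive}
The codes above are designed for a known failure family. When fewer workers fail, we would like the master to finish earlier. Suppose that worker $n$ sends $v_n\ge1$ symbols per round, and consider nested failure families $\fT_0\subseteq\dots\subseteq\fT_m$, which we call \emph{levels}. The workers do not know the level. An \emph{adaptive scheme with deadlines} $\tau_0,\dots,\tau_m$ is a single choice of transmitted streams such that, for every $i$ and every $\cT\in\fT_i$, the first $\tau_i$ rounds of the workers outside $\cT$ determine $\g$. By Lemma~\ref{lem:sep}, this definition covers adversaries as well as stragglers. Put
\begin{align}
\kappa_i=\min_{k\in[K]}\ \min_{\cT\in\fT_i}v(\cA_k\setminus\cT),\qquad\tau_i^*=\lceil d/\kappa_i\rceil,
\end{align}
and assume $\kappa_m>0$. Under the hypotheses of Theorem~\ref{th2}, part 1, the number $\tau_i^*$ is the optimal deadline for a code designed for level $i$ alone.

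\subsection{Main Results}
\begin{theorem}\label{th3}
\leavevmode
\begin{enumerate}
\item Let $|\F|>\max\{K,2^N\}$ and let all levels be representable. For all placements and speeds there is a linear adaptive scheme with $\tau_i\le e\,\tau_i^*$ for all $i$. If $m=1$, there is also one with $\tau_i\le\frac43\tau_i^*+2$.
\item For every $\rho<e$ there is a system with $v_n=1$ for all $n$, in which level $i$ consists of the sets with at most $t_i$ workers in each site, with the following property. For every finite field and every $d$, no adaptive scheme has $\tau_i\le\rho d/\kappa_i$ for all $i$.
\end{enumerate}
\end{theorem}

The next theorem concerns the model of Section~\ref{sec:exact}.

\begin{theorem}\label{th4}
Consider levels of the form $\fT_i=\{\cT:|\cT|\le t_i\}$.
\begin{enumerate}
\item Let $|\F|>\max\{K,2^N\}$ and $t_i=t_0+i$. If the sequence $\kappa_0,\dots,\kappa_m$ is concave, there is a linear adaptive scheme with $\tau_i=\tau_i^*$ for all $i$.
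\item For every $m\ge1$ and every
\begin{align}
\rho<\rho_m\triangleq\frac{3\cdot2^m-2}{2^{m+1}-1}
\end{align}
there are a placement, speeds, and thresholds $t_0<\dots<t_m$ such that, for every finite field and every $d$, no adaptive scheme has $\tau_i\le\rho d/\kappa_i$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{remark}
For unit speeds, $\kappa_i=r-t_i$ is concave when $t_i=t_0+i$. So Theorem~\ref{th4}, part 1, contains the achievability result of \cite{cao}, for every placement and with adversaries. In view of \eqref{privacy}, that case is the counterpart of communication-efficient secret sharing \cite{huang,bitar}. Concavity also holds, for all speeds, when there are just two consecutive thresholds.
\end{remark}

\begin{remark}
We have $d/\kappa_i=\tau_i^*$ when $d$ is a multiple of every $\kappa_i$. Since $\rho_1=4/3$, both factors in Theorem~\ref{th3}, part 1, are best possible. As $m$ grows, $\rho_m$ tends to $3/2$.
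\end{remark}

\subsection{Preliminaries}
A \emph{round code} of dimension $D$ is a family of linear encoders with costs $v_1,\dots,v_N$ for inputs $\mathbf{z}_1,\dots,\mathbf{z}_K\in\F^D$ and the given placement. Let $\mathbb{U}(\cT)\subseteq\F^D$ be the space of sums $\sum_k\mathbf{z}_k$ over all inputs whose messages vanish outside $\cT$. The code has \emph{yield} $R_i$ at level $i$ if $\mathbb{U}(\cT)$ has codimension at least $R_i$ for every $\cT\in\fT_i$. Yields of different rounds add up.

\begin{lemma}\label{lem:add}
Let $|\F|>2^N$, and assign to each round $u$ a round code with yields $R_{u,i}$. If $\sum_{u\le\tau_i}R_{u,i}\ge d$ for all $i$, then there is a linear adaptive scheme with deadlines $\tau_0,\dots,\tau_m$.
\end{lemma}
\begin{proof}
In round $u$, apply its code, of dimension $D_u$, to the inputs $\mathbf{z}_k=\mathbf{P}_u\g_k$, where $\mathbf{P}_u$ is a $D_u\times d$ matrix. Define
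\[
\mathbb{K}_0(\cT)=\F^d,\qquad\mathbb{K}_u(\cT)=\{\mathbf{w}\in\mathbb{K}_{u-1}(\cT):\mathbf{P}_u\mathbf{w}\in\mathbb{U}_u(\cT)\}.
\]
We choose the matrices in order so that, for every $\cT\subseteq[N]$, the map $\mathbb{K}_{u-1}(\cT)\to\F^{D_u}/\mathbb{U}_u(\cT)$ induced by $\mathbf{P}_u$ has full rank. For a single $\cT$ this is possible, since every linear map between these spaces is induced by some matrix. Hence some maximal minor of the induced map is a nonzero polynomial in the entries of $\mathbf{P}_u$. It has degree at most one in each entry, because changing one entry changes the map by rank at most one. The product of these polynomials over all $\cT$ has degree at most $2^N<|\F|$ in each entry, so it is nonzero at some point.

For $\cT\in\fT_i$ it follows that $\dim\mathbb{K}_u(\cT)\le(\dim\mathbb{K}_{u-1}(\cT)-R_{u,i})^+$, and so $\mathbb{K}_{\tau_i}(\cT)=\{\mathbf{0}\}$. If the first $\tau_i$ rounds vanish outside $\cT$, then $\g\in\mathbb{K}_{\tau_i}(\cT)$. By linearity, these rounds determine $\g$.
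\end{proof}

\subsection{The Proposed Schemes}
\begin{proof}[Proof of Theorem~\ref{th3}, part 1]
Theorem~\ref{th2} gives, for each level $l$, a round code of dimension $\kappa_l$ that has yield $\kappa_l$ at all levels $i\le l$. We count its yield as zero at the other levels. We share time between these codes, as in priority encoding \cite{pet}, with a schedule of the kind used in online bidding \cite{bidding}.

In round $u$, use the code of the largest level $l$ with $\tau_l^*\le u$, or that of level $0$ if there is none. If $u\ge\tau_i^*$, then $l\ge i$ and $\kappa_l\ge d/u$. With $\tau_i=\lfloor e\tau_i^*\rfloor$, the total yield at level $i$ is at least
\[
\sum_{u=\tau_i^*}^{\tau_i}\frac du\ge d\ln\frac{\tau_i+1}{\tau_i^*}\ge d,
\]
and Lemma~\ref{lem:add} applies.

For $m=1$, put $\lambda=\kappa_1/\kappa_0$ and $\rho=1/(1-\lambda+\lambda^2)\le4/3$. Use the code of level $0$ in the first
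\[
u_0=\lceil(\rho-1)d/\kappa_1\rceil=\lceil\rho(1-\lambda)d/\kappa_0\rceil
\]
rounds, and the code of level $1$ afterwards. Level $1$ collects yield $d$ by round $\tau_1=u_0+\lceil d/\kappa_1\rceil\le\rho d/\kappa_1+2$. By round $\tau_0=\lceil\rho d/\kappa_0\rceil\ge u_0$, level $0$ collects
\[
\kappa_1\tau_0+(\kappa_0-\kappa_1)u_0\ge\rho d\big(\lambda+(1-\lambda)^2\big)=d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}, part 1]
Let $\theta_i=\kappa_{i-1}-\kappa_i$. Concavity gives $0\le\theta_1\le\dots\le\theta_m$. Take the layered code with costs $v_n$ and
\[
\nu_j=t_0+|\{i\in[m]:\theta_i<j\}|.
\]
For $i\in[m]$ we have $\nu_j<t_i$ exactly when $j\le\theta_i$. Thus \eqref{dim} becomes
\begin{align}\label{dim2}
\dim\V(\cX)=\sum_{i=1}^m\min\{\theta_i,v_{(t_i)}\}+\sum_{y>t_m}v_{(y)}.
\end{align}
Let $\cX=\cA_k$. Since $\theta_i$ is nondecreasing and $v_{(t_i)}$ is nonincreasing, there is an $l\in[0:m]$ such that the minimum equals $\theta_i$ for $i\le l$ and $v_{(t_i)}$ for $i>l$. Hence
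\[
\dim\V(\cA_k)=\kappa_0-\kappa_l+\sum_{y>t_l}v_{(y)}\ge\kappa_0.
\]
Lemma~\ref{lem:proj} and \eqref{enc} now give a round code of dimension $\kappa_0$, with $\mathbb{U}(\cT)\subseteq\mathbf{G}\V(\cT)$. If $|\cT|\le t_i$, then \eqref{dim2} gives $\dim\V(\cT)\le\theta_1+\dots+\theta_i=\kappa_0-\kappa_i$. So this one code has yield $\kappa_i$ at every level $i$. Use it in all rounds and apply Lemma~\ref{lem:add}.
\end{proof}

\subsection{Converse Proof of Theorem~\ref{th3}}\label{sub:conv3}
We begin with a setup that serves both converses. Let the gradients be independent and uniform. Let $M_n$ be the stream of worker $n$, cut off at the last deadline, and let $M_n^{\tau}$ be its first $\tau$ rounds. By \eqref{privacy} and the definition of an adaptive scheme,
\begin{align}\label{basic}
H(\g\mid M_{\cA_k^c})=d\quad(k\in[K]),\qquad H(\g\mid M_{\cT^c}^{\tau_i})=0\quad(\cT\in\fT_i).
\end{align}
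Suppose that a group of permutations of the workers preserves the speeds, the collection $\{\cA_k\}$, and every level. Replace $M_n$ by $M_{\pi(n)}$, where $\pi$ is uniform in the group and independent of the gradients, and condition all entropies on $\pi$. This preserves \eqref{basic}, the bounds given by the stream lengths, and all Shannon inequalities. We may therefore assume that the entropies are invariant under the group.

The idea of the proof is that, with many sites, the code cannot know in which sites a partition is heavily replicated. We show that it then obeys the same inequalities as a time-sharing scheme.

\emph{Step 1: The system.} Fix integers $b,L\ge2$ and $m\ge1$, and put $\lambda=1-1/b$. Define
\[
t_0=1,\qquad p_l=Lt_l,\qquad t_{l+1}=p_l+1\qquad(l\in[0:m]).
\]
Choose positive integers $J_0,\dots,J_m$ such that
\[
\bar\kappa_i\triangleq\sum_{l=i}^mJ_lp_l=\bar\kappa_0\lambda^i\qquad(i\in[0:m]).
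\]
This is possible with $\bar\kappa_0=b^m\prod_lp_l$. There are $J+\sum_lJ_l$ sites, each with $t_{m+1}$ workers of speed one, where $J$ will be large. There is one partition for every set $\cA=\cP_0\cup\dots\cup\cP_m$ in which $\cP_l$ consists of $p_l$ workers from each of $J_l$ sites, all these sites being distinct. Since $p_l<t_i$ for $l<i$,
\[
\kappa_i=\sum_{l\ge i}J_l(p_l-t_i)\ge(1-1/L)\bar\kappa_i.
\]
Suppose that a scheme has $\tau_i\le\rho d/\kappa_i$ for all $i$. With $\rho'=\rho/(1-1/L)$, we have $\tau_i\le\xi_i\triangleq\rho'd/\bar\kappa_i$. We symmetrize over the permutations of the sites and of the workers within each site.

\emph{Step 2: An entropy profile.} Order the workers in each site, and let $\cS(y)$ consist of the first $y$ workers of every site. For $n\in\cS(y)$ define
\[
\psi_u(y)=H\big(M_n^u\mid M_n^{u-1},M_{\cS(y)^c},\g\big),\qquad
\Psi_\tau(y)=\sum_{u\le\tau}\psi_u(y)=H\big(M_n^\tau\mid M_{\cS(y)^c},\g\big).
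\]
By symmetry these quantities do not depend on $n$. Moreover, $\psi_u(y)\in[0,1]$ is nondecreasing in $y$. Hence the numbers $\beta_l(u)=\psi_u(t_{l+1})-\psi_u(t_l)$ satisfy
\begin{align}\label{simplex}
\beta_l(u)\ge0,\qquad\sum_{l=0}^m\beta_l(u)\le1.
\end{align}

\emph{Step 3: One inequality for each level.} Fix $i$ and write $\tau=\tau_i$. Take a set $\cA$ of the placement in which each $\cP_l$ uses the first $p_l$ workers of its sites. Let $\cU=\cA\cup\cS(t_i)$ and $\cX=\cA\setminus\cS(t_i)$. By \eqref{basic}, the chain rule, and the fact that conditioning reduces entropy,
\begin{align}\label{split}
d=I(\g;M_\cX^\tau\mid M_{\cU^c})\le\sum_{n\in\cX}\Big[H(M_n^\tau\mid M_{\cU^c})-H\big(M_n^\tau\mid M_{(\cS(t_i)\cup\{n\})^c},\g\big)\Big].
\end{align}
The subtracted entropy is at least $\Psi_\tau(t_i)$. To see this, condition also on the first worker in the site of $n$, and then exchange that worker with $n$.

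Next we bound the first entropy. Let $n\in\cX\cap\cP_l$, so that $l\ge i$. Put $\cQ=\bigcup_{l'>l}\cP_{l'}$ and $\cU_0=\cS(p_l)\cup\cQ\supseteq\cU$. Let $n_1,\dots,n_J$ be the workers in position $p_l+1$ of the $J$ sites that miss $\cA$, and let $\cU_z=\cU_0\cup\{n_1,\dots,n_z\}$. For each $z\in[J]$ there is a symmetry that takes $n$ to $n_z$ and $\cU_0$ into $\cU_z$: exchange the sites of $n$ and $n_z$, and then exchange the image of $n$ with $n_z$. With $Z=(\g,M_\cQ)$, we obtain
\begin{align*}
H(M_n^\tau\mid M_{\cU^c})&\le H(M_{n_z}^\tau\mid M_{\cU_z^c})\\
&\le H(M_{n_z}^\tau\mid M_{\cU_z^c},Z)+I(Z;M_{n_z}\mid M_{\cU_z^c})\\
&\le\Psi_\tau(t_{l+1})+I(Z;M_{n_z}\mid M_{\cU_z^c}),
\end{align*}
where the last step uses $\cU_z\setminus\cQ\subseteq\cS(t_{l+1})$. Since $\cU_{z-1}^c=\cU_z^c\cup\{n_z\}$, the chain rule shows that the $J$ mutual informations add up to at most
\[
H(Z)\le d+\bar\kappa_0\xi_m=d(1+\rho'\lambda^{-m}).
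\]
Choose $z$ for which the mutual information is smallest, and substitute in \eqref{split}. Using $|\cP_l|=J_lp_l$ and $|\cX|\le\bar\kappa_0$, and writing $\eta=\bar\kappa_0(1+\rho'\lambda^{-m})/J$, we get
\begin{align}\label{levelineq}
(1-\eta)d\le\sum_{l\ge i}J_lp_l\big(\Psi_{\tau_i}(t_{l+1})-\Psi_{\tau_i}(t_i)\big)=\sum_{u\le\tau_i}\sum_{l\ge i}\bar\kappa_l\beta_l(u).
\end{align}

\emph{Step 4: Adding the inequalities.} Extend $\beta_l$ to real $\xi>0$ by $\beta_l(\xi)=\beta_l(\lceil\xi\rceil)$, with value zero after the last deadline. The right side of \eqref{levelineq} is at most $\int_0^{\xi_i}\sum_{l\ge i}\bar\kappa_l\beta_l(\xi)\,\mathrm{d}\xi$. Add these bounds over $i\in[0:m]$, and put $\xi_{-1}=0$. By \eqref{simplex}, the total integrand on $(\xi_{j-1},\xi_j]$ is
\[
\sum_{l\ge j}(l-j+1)\bar\kappa_l\beta_l(\xi)\le\bar\kappa_j\max_{y\in\mathbb{Z}_{\ge0}}(y+1)\lambda^y=\bar\kappa_j\,b\lambda^{b-1}.
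\]
The product $\bar\kappa_j(\xi_j-\xi_{j-1})$ equals $\rho'd$ for $j=0$ and $\rho'd/b$ for $j\ge1$. Hence $(m+1)(1-\eta)\le\rho'(m+b)\lambda^{b-1}$, that is,
\begin{align}\label{final3}
\rho\ge(1-\eta)\Big(1-\frac1L\Big)\frac{m+1}{m+b}\Big(1+\frac1{b-1}\Big)^{b-1}.
\end{align}
Given $\rho<e$, choose $b$, then $m$ and $L$, and finally $J$ so large that \eqref{final3} is false. These choices depend neither on $d$ nor on $\F$. This proves Theorem~\ref{th3}, part 2. \hfill$\square$

\subsection{Converse Proof of Theorem~\ref{th4}}
\emph{Step 1: The system.} Fix an integer $L\ge2^m$. Let $p_i=2^{m-1-i}$ for $i<m$ and $p_m=1$. Put $t_0=0$ and $t_{i+1}=t_i+p_i+L$ for $i<m$. There are $N_1=t_m+1$ \emph{fast} workers of speed $w=Lt_m$, indexed by $[N_1]$, and a set $\Lambda_0$ of \emph{slow} workers of speed one. Fix nested sets $\Lambda_0\supseteq\dots\supseteq\Lambda_m$ with
\[
|\Lambda_i|=wp_i+t_m\quad(i<m),\qquad\Lambda_m=\emptyset.
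\]
For each $i\in[0:m]$ and each set $\cX$ of $t_i+p_i$ fast workers, one partition is stored by $\cX\cup\Lambda_i$.

Remove at most $t_l$ workers from such a set. If $l<i$, at least $L\ge2^m$ fast workers remain. If $l=i$, the remaining speed is at least $wp_i+|\Lambda_i|\ge2^{m-l}w$. If $l>i$, at least $wp_i\ge2^{m-l}w$ slow workers remain. Therefore $\kappa_l\ge2^{m-l}w$.

Suppose that a scheme has $\tau_l\le\rho d/\kappa_l$ for all $l$. Then every deadline is at most $\rho d/w$, and
\begin{align}\label{slow}
|\Lambda_i|\tau_i\le\frac{\rho d}{2}\Big(1+\frac1L\Big)\qquad(i<m).
\end{align}
Use the setup of Subsection~\ref{sub:conv3}, symmetrized over all permutations of the fast workers. Let $Z=(\g,M_{\Lambda_0})$. Since $|\Lambda_0|\le2^mw$, we have $H(Z)\le Bd$ with $B=1+2^m\rho$.

\emph{Step 2: An entropy profile.} For $j\in[N_1]$ define
\[
\phi_j=H(M_j\mid M_{[j+1:N_1]}),\qquad\phi'_j=H(M_j\mid M_{[j+1:N_1]},Z),\qquad\gamma_j=\phi_j-\phi'_j.
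\]
By symmetry, $\phi_j$ and $\phi'_j$ are nondecreasing in $j$. Also $0\le\phi'_j\le\phi_j\le\rho d$, and $\sum_j\gamma_j=I(Z;M_{[N_1]})\le Bd$.

\emph{Step 3: One inequality for each level.} Fix $i$, and let $\cP_i=[t_i+1:t_i+p_i]$ and $\cR=[t_i+p_i+1:N_1]$. Apply \eqref{basic} to the partition stored by $[t_i+p_i]\cup\Lambda_i$ and to $\cT=[t_i]$. It shows that $\g$ is independent of $(M_\cR,M_{\Lambda_0\setminus\Lambda_i})$, and is determined once $M_{\Lambda_i}^{\tau_i}$ and $M_{\cP_i}$ are added. Hence
\begin{align*}
d-|\Lambda_i|\tau_i&\le I\big(\g;M_{\cP_i}\mid M_\cR,M_{\Lambda_0\setminus\Lambda_i},M_{\Lambda_i}^{\tau_i}\big)
\le I(Z;M_{\cP_i}\mid M_\cR)=\sum_{j\in\cP_i}\gamma_j.
\end{align*}
So some $j_i\in\cP_i$ satisfies $\gamma_{j_i}\ge(d-|\Lambda_i|\tau_i)/p_i$.

\emph{Step 4: Adding the inequalities.} For $i\ge1$ there are $L$ indices between $\cP_{i-1}$ and $\cP_i$. One of them, say $j$, has $\gamma_j\le Bd/L$. By monotonicity,
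\[
\phi_{j_i}-\gamma_{j_i}=\phi'_{j_i}\ge\phi'_j\ge\phi_j-\frac{Bd}{L}\ge\phi_{j_{i-1}}-\frac{Bd}{L}.
\]
As $\phi_{j_0}\ge\gamma_{j_0}$, it follows that $\rho d\ge\phi_{j_m}\ge\sum_{i=0}^m\gamma_{j_i}-mBd/L$. Put $\sigma=\sum_{i<m}1/p_i=2-2^{1-m}$. By \eqref{slow} and $\gamma_{j_m}\ge d$,
\[
\rho\ge1+\sigma\Big(1-\frac\rho2\Big(1+\frac1L\Big)\Big)-\frac{mB}{L}.
\]
If $\rho<(1+\sigma)/(1+\sigma/2)=\rho_m$, this fails for large $L$, independently of $d$ and $\F$. This proves Theorem~\ref{th4}, part 2. \hfill$\square$

\section{Conclusion}
We determined all achievable message lengths for gradient coding with an arbitrary placement, stragglers, and adversaries. The cut-set bound is exact, linear codes attain it, and the same holds for every representable failure family. When the failure level is not known in advance, the worst-case loss over such families is exactly the factor $e$. For a single system-wide budget, the worst-case factor is $4/3$ with two levels. With arbitrarily many levels we showed only that it lies between $3/2$ and $e$, and its exact value remains open.

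\end{document}
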